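\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A short proof of scattering for the focusing $\dot H^{1/2}$-critical
Hartree equation with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider radial $\Hh$ solutions of $i\partial_tu+\Delta u=-(|\cdot|^{-3}*|u|^2)u$
in dimension $d=5$. Gao, Miao and Xu showed that such a solution is global and
scatters if $\sup_t\|u(t)\|_{\Hh}<\frac{\sqrt6}{3}\|Q\|_{\Hh}$, where $Q$ is the
ground state of a nonlocal elliptic equation. We give a short direct proof of
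their theorem, which also yields an effective spacetime bound. It consists of one
virial estimate, an $L^2$ estimate for the difference between the solution and a
free wave, and a pigeonhole argument in time. It uses neither concentration
compactness nor a frequency decomposition.
\end{abstract}

\section{Introduction}

We study the focusing Hartree equation on $\R^5$,
\begin{equation}\label{eq}
i\partial_tu+\Delta u=F(u),\qquad F(u)=-\Phi_u\,u,\qquad \Phi_u:=|\cdot|^{-3}*|u|^2 .
\end{equation}
For a time interval $J$, set
\[
\|u\|_{S(J)}:=\|u\|_{L^3_tL^{15/4}_x(J\times\R^5)} .
\]
The equation, the $\Hh$ norm and the $S$ norm are all preserved by the scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{-2}u(\lambda^{-2}t,\lambda^{-1}x).
\end{equation}
A \emph{solution} on an interval $I$ is a function $u\in C(I;\Hh)$ which has finite
$S$ norm on compact subintervals and satisfies Duhamel's formula
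\[
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\dd s,
\qquad t,t_0\in I .
\]
It \emph{scatters} if $I=\R$ and $e^{-it\Delta}u(t)$ has a limit in $\Hh$ as
$t\to+\infty$ and as $t\to-\infty$. We take as known the standard local theory,
which goes back to Cazenave and Weissler \cite{CW}; see also \cite{Caz,MXZ} and
Section 2.3.

\begin{theorem}[Local theory]\label{local}
For $u_0\in\Hh(\R^5)$ and $t_0\in\R$, equation \eqref{eq} has a unique maximal
life-span solution $u:I\times\R^5\to\mathbb C$ with $u(t_0)=u_0$. It is radial if
$u_0$ is. Let $J\subset I$ be a compact interval containing $t_0$.
\begin{itemize}
\item[\rm(i)] (Scattering) If $\|u\|_{S(I)}<\infty$, then $I=\R$ and $u$ scatters.
\item[\rm(ii)] (Small free evolution) For each $A>0$ there is $\eta(A)>0$ such that
$\|u_0\|_{\Hh}\le A$ and $\|e^{i(t-t_0)\Delta}u_0\|_{S(J)}\le\eta(A)$ imply
$\|u\|_{S(J)}\le1$.
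\item[\rm(iii)] (Continuous dependence) If $u_{0,n}\to u_0$ in $\Hh$, the
corresponding solutions exist on $J$ for large $n$ and converge to $u$ in
$C(J;\Hh)$ and in $S(J)$.
\item[\rm(iv)] (Regularity) If $u_0\in H^k$ with $k\ge1$, then $u\in C(I;H^k)$.
\end{itemize}
\end{theorem}

The threshold for large data is expressed through the elliptic equation
\begin{equation}\label{ell}
\Delta Q+\Phi_QQ=(-\Delta)^{1/2}Q,
\end{equation}
introduced by Gao, Miao and Xu \cite{GMX}. As in their paper, $Q$ is a
\emph{ground state}: a positive radial solution of \eqref{ell} which optimizes the
inequality \eqref{GN} below. We show in Section 3 that ground states exist and that
they all have the same $\Hh$ norm. Put
\[
A_*:=\tfrac{\sqrt6}{3}\,\|Q\|_{\Hh}.
\]

No conservation law is available at this regularity, since mass and energy may both
be infinite. For the defocusing cubic NLS in three dimensions, Kenig and Merle
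\cite{KM} proved that solutions which stay bounded in $\Hh$ scatter. Chen, Shen, Su,
Wu and Zhao \cite{CSSWZ} have recently removed the boundedness assumption for radial
data. For the focusing equation \eqref{eq}, it is proved in \cite{GMX} that radial
solutions which stay below $A_*$ in $\Hh$ scatter. That proof, the only one we know
of, constructs a minimal counterexample by profile decomposition and reduces it to
three scenarios. Excluding them requires negative regularity and, for the
soliton-like scenario, additional regularity obtained from the decomposition into
incoming and outgoing waves.

For radial data in $H^1$, Dodson and Murphy \cite{DM} found a way to avoid minimal
counterexamples. They combine a virial/Morawetz estimate with a scattering criterion
of Tao \cite{Tao04}. Arora \cite{Arora} extended this method to Hartree equations.
These arguments depend on the conservation of mass and on a uniform $H^1$ bound, and
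the spacetime bound in \cite{DM} depends on the profile of the data.

Here we give a direct proof at the critical regularity. The result is
\cite[Theorem 1.2]{GMX}, with a uniform spacetime bound.

\begin{theorem}\label{main}
Let $u:I\times\R^5\to\mathbb C$ be a maximal life-span solution to \eqref{eq} with
radial data in $\Hh(\R^5)$. Suppose that
\[
\sup_{t\in I}\|u(t)\|_{\Hh}\le A<\tfrac{\sqrt6}{3}\,\|Q\|_{\Hh}.
\]
Then $u$ is global and scatters, and $\|u\|_{S(\R)}\le C(A)$ for a finite constant
depending only on $A$.
\end{theorem}

\begin{remark}
The constant is effective. The proof gives $C(A)\le\exp\exp\big(C/(A_*-A)\big)$ with
$C$ absolute; see Remark \ref{effective}.
\end{remark}

The proof compares $u$ with the free wave $v$ that agrees with it at a time $t_*$.
Although $u$ may have infinite mass, $u-v$ does not. Since $F(u)\bar u$ is real,
\[
\frac{\mathrm d}{\mathrm dt}\|u-v\|_2^2\lesssim_A\|v(t)\|_5 ,
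\]
and the right side is square integrable in time by the endpoint Strichartz estimate.
So on most time scales $T$, the mass of $u-v$ is much smaller than the value $T^{1/2}$
suggested by scaling. This lets us truncate the virial identity at a radius
$R\ll T^{1/2}$, which makes the potential $\Phi_u$ small on average in time. The
dispersive estimate then shows that $u$ is small from time $t_*+T$ onwards, for as
long as $v$ is. Thus, seen from any time $t_*$, the solution is large on only
boundedly many scales. A pigeonhole argument turns this into a bound for the $S$
norm. Finite-time blowup needs no separate treatment.

Several ingredients are borrowed. The general scheme, a virial/Morawetz estimate
followed by a Duhamel argument, is that of \cite{DM,Tao04}. Weights that are quadratic
near the origin and grow more slowly at infinity go back to Ogawa and Tsutsumi
\cite{OT}. Merle and Rapha\"el \cite{MR} used a localized virial identity at the
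parabolic scale, with a scale-invariant local mass in place of the conserved one; see
\cite{Wang} for Hartree equations. Estimating the mass or energy of $u$ minus a rough
reference wave is a familiar device, used for example in \cite{CSSWZ}. The selection
of nested time intervals is a variant of an argument of Bourgain \cite{Bou} and Tao
\cite{Tao05}. What we add is the combination of these tools in Proposition \ref{key},
which replaces the compactness and regularity theory of \cite{GMX}.

Section 2 collects standard tools, and Section 3 identifies the sharp constant. The
virial estimate is proved in Section 4 and the comparison with the free wave in
Section 5. Section 6 completes the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notation}

We write $\|f\|_p$ for the $L^p(\R^5)$ norm and
$\|f\|_{\dot H^s}=\||\nabla|^sf\|_2$. We set $r=|x|$ and $B_R=\{|x|<R\}$, and
identify radial functions with functions of $r$. Define
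\[
P(f):=\int\Phi_f|f|^2\dd x,\qquad
T_R(f):=\int_{|x|\ge R}\frac{|f(x)|^2}{|x|^3}\dd x .
\]
The notation $X\lesssim Y$ means $X\le CY$. From Section 4 on, $C$ may depend on $A$,
but on nothing else.

\subsection{Basic harmonic analysis}

We use the Sobolev embeddings $\Hh\subset L^{5/2}$ and $\dot H^1\subset L^{10/3}$,
Hardy's inequality $\|f/|x|\|_2\le\frac23\|\nabla f\|_2$, and the
Hardy--Littlewood--Sobolev inequality
\begin{equation}\label{HLS}
\big\||\cdot|^{-3}*g\big\|_q\lesssim\|g\|_p,\qquad
\tfrac1q=\tfrac1p-\tfrac25,\quad 1<p<\tfrac52 .
\end{equation}
In particular,
\begin{equation}\label{Fbound}
\|\Phi_f\|_{5/2}\lesssim\|f\|_{\Hh}^2,\qquad \|F(f)\|_{5/4}\lesssim\|f\|_{\Hh}^3 .
\end{equation}

\begin{lemma}\label{mult}
For $b\in C^1(\R^5)$ we have
$\|bf\|_{\Hh}\le\big(\|b\|_\infty+\||x|\nabla b\|_\infty\big)\|f\|_{\Hh}$.
\end{lemma}

\begin{proof}
The same bound holds in $L^2$, and in $\dot H^1$ by Hardy's inequality. Interpolate.
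\end{proof}

Newton's theorem \cite[Theorem 9.7]{LL} states that, for radial $f$,
\begin{equation}\label{newton}
\Phi_f(x)=\int\frac{|f(y)|^2}{\max(|x|,|y|)^3}\dd y .
\end{equation}
Let $m_f(r):=\int_{B_r}|f|^2$. H\"older's inequality gives
$m_f(r)\lesssim r\|f\|_{5/2}^2$, and \eqref{newton} gives
\begin{equation}\label{newton2}
\partial_r\Phi_f=-\frac{3m_f(r)}{r^4},\qquad
P(\one_{B_R}f)=2\int_{B_R}\frac{m_f(r)}{r^3}|f|^2\dd x,\qquad
\|\Phi_{\one_{B_R^c}f}\|_\infty\le T_R(f).
\end{equation}

\subsection{Strichartz estimates}

The dispersive estimate with exponent $15/4$ reads
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{15/4}\lesssim|t|^{-7/6}\|f\|_{15/11}.
\end{equation}
The endpoint Strichartz estimate
$\|e^{it\Delta}f\|_{L^2_tL^{10/3}_x}\lesssim\|f\|_2$ of Keel and Tao \cite{KT} and
Sobolev embedding give
\begin{equation}\label{endpoint}
\|e^{it\Delta}f\|_{W(\R)}\le C_0\|f\|_{\Hh},\qquad\text{where }\
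\|v\|_{W(G)}:=\|v\|_{L^2_tL^5_x(G\times\R^5)} .
\end{equation}
The $W$ norm is also invariant under \eqref{scaling}.

For convenience we recall where (i)--(iv) of Theorem \ref{local} come from. Let
$\|u\|_{X^s}=\||\nabla|^su\|_{L^3_tL^{30/11}_x}$. This is a Strichartz norm for
$\dot H^s$, and $\|u\|_S\lesssim\|u\|_{X^{1/2}}$. For $s\ge0$, the fractional Leibniz
rule and \eqref{HLS} give
\[
\big\|\big(|\cdot|^{-3}*(u_1\bar u_2)\big)u_3\big\|_{L^1_t\dot H^s_x}
\lesssim_s\sum_{j=1}^3\|u_j\|_{X^s}\prod_{k\ne j}\|u_k\|_S .
\]
On short intervals the Duhamel map is therefore a contraction on a small ball of
$X^{1/2}$, and it preserves bounds in $X^s$. This yields (iii) and (iv). Moreover,
\[
\|u\|_{X^{1/2}}\lesssim\|u_0\|_{\Hh}+\|u\|_S^2\|u\|_{X^{1/2}},\qquad
\|u\|_S\le\|e^{i(t-t_0)\Delta}u_0\|_S+C\|u\|_S^2\|u\|_{X^{1/2}},
\]
and (ii) follows by continuity. If $\|u\|_{S(I)}<\infty$, apply the first inequality
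on finitely many intervals with small $S$ norm. This gives $F(u)\in L^1(I;\Hh)$, and
hence (i).

\section{The sharp constant}

By \eqref{HLS}, $P(f)\lesssim\|f\|_{20/7}^4\le\|f\|_{5/2}^2\|f\|_{10/3}^2$. So there
is a smallest constant $C_5$ such that
\begin{equation}\label{GN}
P(f)\le C_5\|f\|_{\Hh}^2\|\nabla f\|_2^2\qquad\text{for all }f\in\Hh\cap\dot H^1 .
\end{equation}
The next result is \cite[Theorem 3.1]{GMX}. It serves only to express $C_5$ in terms
of $Q$. We include a proof, by Weinstein's method \cite{Wei}.

\begin{theorem}\label{sharp}
A ground state exists, and every ground state $Q$ satisfies
$C_5=2\|Q\|_{\Hh}^{-2}$. Equivalently, $3C_5=4A_*^{-2}$.
\end{theorem}

\begin{proof}
Take an optimizing sequence $f_n$ for \eqref{GN}. Symmetric decreasing rearrangement
does not decrease $P$ and does not increase the two norms on the right
\cite[Theorem 3.7 and Lemma 7.17]{LL}. So we may assume that $f_n$ is nonnegative,
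radial and nonincreasing. Multiplying by a constant and dilating, we may also assume
$\|f_n\|_{\Hh}=\|\nabla f_n\|_2=1$. Monotonicity and the bounds in $L^{5/2}$ and
$L^{10/3}$ then give
\[
f_n(x)\lesssim\min(|x|^{-2},|x|^{-3/2})\in L^{20/7}.
\]
A subsequence converges to some $f$ weakly in $\Hh\cap\dot H^1$ and almost
everywhere, hence in $L^{20/7}$ by dominated convergence. Thus $P(f)=C_5$, while both
norms of $f$ are at most $1$. By \eqref{GN} they equal $1$, and $f$ is an optimizer.

Every nonnegative optimizer $g$ satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\frac{-\Delta g}{\|\nabla g\|_2^2}+\frac{|\nabla|g}{\|g\|_{\Hh}^2}
=\frac{2\,\Phi_g\,g}{P(g)} .
\end{equation}
Taking $g=f$, we see that $Q=\sqrt{2/C_5}\,f$ solves \eqref{ell}. It is positive
because $(-\Delta+|\nabla|)^{-1}=\int_0^\infty e^{s\Delta}e^{-s|\nabla|}\dd s$ has a
positive kernel.

Now let $Q$ be any ground state. Take $g=Q$ in \eqref{EL} and substitute
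$\Phi_QQ=-\Delta Q+|\nabla|Q$. The functions $\Delta Q$ and $|\nabla|Q$ are linearly
independent, as the Fourier transform shows. Hence $P(Q)=2\|\nabla Q\|_2^2$, and
equality in \eqref{GN} gives $C_5=2\|Q\|_{\Hh}^{-2}$.
\end{proof}

\section{A localized virial estimate}

Fix $0<A<A_*$. We call $u$ a \emph{regular solution} on a compact interval $J$ if it
is a radial solution of \eqref{eq}, belongs to $C(J;H^k)$ for every $k$, and satisfies
$\sup_J\|u(t)\|_{\Hh}\le A$. The smoothness serves only to justify differentiation and
integration by parts. It does not enter any constant.

\begin{proposition}\label{virial}
Let $u$ be a regular solution on $[0,1]$, let $R>0$, and put
$\tau:=\int_0^1T_R(u(t))\dd t$. Then
\[
\int_0^1\|\Phi_{u(t)}\|_3\dd t\lesssim(R+R\tau)^{1/3}+\tau^{1/6}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The weight.} Choose $\gamma=\gamma(A)\in(0,1]$ with
$(1+\gamma)A<A_*$. Fix a smooth $h:\R\to[0,1]$ with $h=1$ on $(-\infty,0]$, $h=0$ on
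$[2,\infty)$ and $|h'|\le1$. Define radial functions $\chi$ and $a$ by
\[
\chi(r)=h\big(\gamma\log(r/R)\big),\qquad a(0)=0,\qquad a'(r)=\int_0^r\chi(s)^2\dd s .
\]
For $r\le R$ we have $\chi=1$ and $a=r^2/2$. For $r\ge e^{2/\gamma}R$ we have
$\chi=0$, and $a'$ is constant. Since
$\Delta^2a=a''''+8a'''/r+8a''/r^2-8a'/r^3$, it follows that
\begin{equation}\label{weight}
|\nabla a|+|x||\nabla^2a|\lesssim R,\qquad
|\Delta^2a|+|\chi\Delta\chi|\lesssim R\,r^{-3}\one_{r\ge R}.
\end{equation}
Also $|x||\nabla\chi|\le\gamma$, so Lemma \ref{mult} gives
$\|\chi u\|_{\Hh}\le(1+\gamma)A$. By \eqref{GN} and Theorem \ref{sharp},
\begin{equation}\label{coercive}
4\|\nabla(\chi u)\|_2^2-3P(\chi u)\ge c\,\|\nabla(\chi u)\|_2^2,\qquad
c:=4\Big(1-\frac{(1+\gamma)^2A^2}{A_*^2}\Big)>0 .
\end{equation}
This is the only place where $A<A_*$ is used.

\medskip
\textbf{Step 2: The virial identity.} Let
$M(t)=2\operatorname{Im}\int\bar u\,\nabla a\cdot\nabla u\dd x$. By Lemma \ref{mult}
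and \eqref{weight},
\begin{equation}\label{Mbound}
|M(t)|\le2\sum_j\|u\,\partial_ja\|_{\Hh}\|\partial_ju\|_{\dot H^{-1/2}}\lesssim R .
\end{equation}
Equation \eqref{eq} implies
\[
\partial_t\,2\operatorname{Im}(\bar u\,\partial_ju)
=\partial_j\Delta|u|^2-4\sum_k\partial_k\operatorname{Re}(\partial_j\bar u\,\partial_ku)
+2|u|^2\partial_j\Phi_u .
\]
Multiply by $\partial_ja$, sum and integrate. Using that $u$ is radial, that
$a''=\chi^2$, and \eqref{newton2}, we obtain
\[
M'(t)=4\int\chi^2|\nabla u|^2\dd x-\int(\Delta^2a)|u|^2\dd x
-6\int\frac{a'(r)\,m_u(r)}{r^4}|u|^2\dd x .
\]
In the first term we use
$\int\chi^2|\nabla u|^2=\|\nabla(\chi u)\|_2^2+\int\chi\Delta\chi\,|u|^2$. In the last
term, the region $r<R$ contributes $-3P(\one_{B_R}u)\ge-3P(\chi u)$ by
\eqref{newton2}. The region $r\ge R$ contributes $O(R\,T_R(u))$, because
$|a'|\lesssim R$ and $m_u(r)\lesssim r$. Together with \eqref{weight}, this gives
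\[
M'(t)\ge4\|\nabla(\chi u)\|_2^2-3P(\chi u)-CR\,T_R(u).
\]
Integrating and using \eqref{coercive} and \eqref{Mbound}, we get
\begin{equation}\label{mor}
\int_0^1\|\nabla(\chi u)\|_2^2\dd t\lesssim R+R\tau .
\end{equation}

\medskip
\textbf{Step 3: The potential.} Write $\Phi_u=\Phi^{\rm in}+\Phi^{\rm out}$, where
the two terms are the potentials of $\one_{B_R}u$ and $\one_{B_R^c}u$. By \eqref{HLS},
H\"older's inequality and Sobolev embedding,
\[
\|\Phi^{\rm in}\|_3\lesssim\|\chi u\|_{30/11}^2
\le\|u\|_{5/2}^{4/3}\|\chi u\|_{10/3}^{2/3}\lesssim\|\nabla(\chi u)\|_2^{2/3}.
\]
By \eqref{Fbound} and \eqref{newton2},
\[
\|\Phi^{\rm out}\|_3\le\|\Phi_u\|_{5/2}^{5/6}\|\Phi^{\rm out}\|_\infty^{1/6}
\lesssim T_R(u)^{1/6}.
\]
Integrate these bounds over $[0,1]$, and apply H\"older's inequality and \eqref{mor}.
\end{proof}

\section{Comparison with the free wave}

We now show that if a free wave issued from $u$ is small on a range of time scales,
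then $u$ is small on the same range, apart from a bounded number of scales at its lower
end.

\begin{proposition}\label{key}
There is an integer $\Lambda=\Lambda(A)\ge2$ with the following property. Let $u$ be a
regular solution on $J$, let $t_*\in J$, and put $v(t)=e^{i(t-t_*)\Delta}u(t_*)$. If
$0<\alpha<\beta$ and
\[
\|v\|_{W(\{\alpha\le|t-t_*|\le\beta\})}\le\Lambda^{-1/2},
\]
then
\[
\int_{J\cap\{\Lambda\alpha\le|t-t_*|\le\beta\}}\|u(t)\|_{15/4}^3\dd t\le2 .
\]
\end{proposition}

\begin{proof}
Write $\delta=\Lambda^{-1/2}$; the implicit constants below do not depend on $\delta$.
By the symmetry $u(t)\mapsto\bar u(-t)$, it is enough to bound the contribution of
$t>t_*$ by $1$. After a time translation and the scaling \eqref{scaling}, we may assume
$t_*=0$ and $\Lambda\alpha=1$. Decreasing $\beta$ if necessary, we may assume
$[0,\beta]\subset J$, and there is nothing to prove unless $\beta>1$. So we have
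\begin{equation}\label{hyp}
\|v\|_{W([\delta^2,\beta])}\le\delta,
\end{equation}
and we must show that $\|u\|_{S([1,\beta])}\le1$.

\medskip
\textbf{Step 1: The mass of $u-v$ is small.} By Cauchy--Schwarz, \eqref{endpoint} and
\eqref{hyp},
\begin{equation}\label{vL1}
\int_0^1\|v\|_5\dd t\le\delta\|v\|_{W([0,\delta^2])}+\|v\|_{W([\delta^2,1])}
\lesssim\delta .
\end{equation}
The function $w=u-v$ solves $i\partial_tw+\Delta w=F(u)$ with $w(0)=0$. Since
$F(u)\bar u$ is real, \eqref{Fbound} gives
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_2^2=2\operatorname{Im}\int F(u)\bar w\dd x
=-2\operatorname{Im}\int F(u)\bar v\dd x\le2\|F(u)\|_{5/4}\|v\|_5\lesssim\|v\|_5 .
\]
Hence $\|w(t)\|_2^2\lesssim\delta$ for $0\le t\le1$.

\medskip
\textbf{Step 2: The potential is small on average.} Let $R=\delta^{1/5}\le1$. By
H\"older's inequality, for $0\le t\le1$,
\[
T_R(u)\le2R^{-3}\|w\|_2^2
+2\big\||x|^{-3}\big\|_{L^{5/2}(|x|\ge R)}\|v\|_{5/2}\|v\|_5
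\lesssim R^{-3}\delta+R^{-1}\|v\|_5 .
\]
With \eqref{vL1}, this gives $\int_0^1T_R(u)\dd t\lesssim R^{-3}\delta=R^2$.
Proposition \ref{virial} now yields
\[
\int_0^1\|\Phi_{u(s)}\|_3\dd s\lesssim R^{1/3}=\delta^{1/15}.
\]
By Fubini's theorem,
\[
\int_{1/2}^1\int_0^t(t-s)^{-5/6}\|\Phi_{u(s)}\|_3\dd s\dd t
\le6\int_0^1\|\Phi_{u(s)}\|_3\dd s .
\]
So there is $t_0\in[\frac12,1]$ such that
\begin{equation}\label{good}
\int_0^{t_0}(t_0-s)^{-5/6}\|\Phi_{u(s)}\|_3\dd s\lesssim\delta^{1/15}.
\end{equation}

\medskip
\textbf{Step 3: Restarting at time $t_0$.} Duhamel's formula gives
\[
e^{i(t-t_0)\Delta}u(t_0)=v(t)-i\int_0^{t_0}e^{i(t-s)\Delta}F(u(s))\dd s .
\]
Since $t_0\ge\frac12\ge\delta^2$, H\"older's inequality and \eqref{hyp} give
\[
\|v\|_{S([t_0,\beta])}\le\|v\|_{W([t_0,\beta])}^{2/3}\|v\|_{L^\infty_tL^{5/2}_x}^{1/3}
\lesssim\delta^{2/3}.
\]
For the integral term, note that
$\|F(u)\|_{15/11}\le\|\Phi_u\|_3\|u\|_{5/2}\lesssim\|\Phi_u\|_3$ and
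\[
\big\|(t-s)^{-7/6}\big\|_{L^3_t([t_0,\infty))}\lesssim(t_0-s)^{-5/6},\qquad s<t_0 .
\]
By \eqref{disp} and Minkowski's inequality, the $S([t_0,\infty))$ norm of the integral
term is bounded by a constant times the left side of \eqref{good}. Therefore
\[
\|e^{i(t-t_0)\Delta}u(t_0)\|_{S([t_0,\beta])}\lesssim\delta^{1/15}.
\]
If $\Lambda=\delta^{-2}$ is large enough in terms of $A$, the left side is at most
$\eta(A)$. Theorem \ref{local}(ii) then gives $\|u\|_{S([t_0,\beta])}\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Lambda$ be as in Proposition \ref{key} and $C_0$ as in \eqref{endpoint}. Put
$N=2\Lambda+1$ and $K=\lceil C_0^2A^2\Lambda\rceil$.

\begin{proposition}\label{apriori}
Every regular solution on a compact interval $J$ satisfies $\|u\|_{S(J)}^3\le2N^K$.
\end{proposition}

\begin{proof}
Consider the finite, absolutely continuous measure
$\mu(G)=\int_{G\cap J}\|u(t)\|_{15/4}^3\dd t$. We may assume $\mu(J)>0$. Let $J_0=J$,
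and let $J_{k+1}$ be a shortest closed subinterval of $J_k$ with
$\mu(J_{k+1})=\mu(J_k)/N$. It exists by continuity and compactness. The lengths
$\ell_k=|J_k|$ are positive and strictly decreasing. Choose $t_*\in\bigcap_kJ_k$.

By minimality, a subinterval of $J_k$ of length at most $\ell_{k+1}$ has measure at
most $\mu(J_{k+1})$. The set $J_k\cap\{|t-t_*|<\Lambda\ell_{k+1}\}$ is covered by
$2\Lambda$ such subintervals. Every point of $J_k$ is within $\ell_k$ of $t_*$. Hence,
for every $k\ge0$,
\begin{equation}\label{annuli}
\mu\big(\{\Lambda\ell_{k+1}\le|t-t_*|\le\ell_k\}\big)
\ge(N-2\Lambda)\,\mu(J_{k+1})=N^{-k-1}\mu(J).
\end{equation}

Let $v(t)=e^{i(t-t_*)\Delta}u(t_*)$. The sets $G_k=\{\ell_{k+1}\le|t-t_*|\le\ell_k\}$
overlap only at endpoints, so $\sum_k\|v\|_{W(G_k)}^2\le C_0^2A^2$ by
\eqref{endpoint}. Thus $\|v\|_{W(G_k)}^2\le\Lambda^{-1}$ for some $0\le k<K$. For this
$k$, Proposition \ref{key} bounds the left side of \eqref{annuli} by $2$. We conclude
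that $\mu(J)\le2N^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ and $A$ be as in the theorem, and put $A'=(A+A_*)/2$. Let $J\subset I$ be a
compact interval and $t_0\in J$. Approximate $u(t_0)$ in $\Hh$ by radial Schwartz
functions. By Theorem \ref{local}(iii) and (iv), the corresponding solutions $u_n$
are, for large $n$, regular solutions on $J$ with $A'$ in place of $A$. They converge
to $u$ in $S(J)$. Proposition \ref{apriori}, applied with $A'$, gives
$\|u\|_{S(J)}\le C(A)$, where $C(A)$ does not depend on $J$. Hence
$\|u\|_{S(I)}\le C(A)$. By Theorem \ref{local}(i), $u$ is global and scatters.
\end{proof}

\begin{remark}\label{effective}
In Section 4 we may take $\gamma$, and hence $c$, comparable to $A_*-A$. The constants
in \eqref{weight} are $O(e^{2/\gamma})$, and $\eta(A)$ may be replaced by the absolute
constant $\eta(A_*)$. So all implicit constants in Sections 4 and 5 are at most
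$e^{C/\gamma}$, and we may choose $\Lambda\le e^{C/\gamma}$, with $C$ absolute. This
gives $2N^K\le\exp\exp\big(C/(A_*-A)\big)$.
\end{remark}

\end{document}
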